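\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bn}{\overline{\mathfrak n}}
\newcommand{\tn}{\widetilde{\mathfrak n}}
\newcommand{\al}{\mathfrak a}
\newcommand{\ba}{\bar\alpha}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\vv}{\mathbf v}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Principal subspaces of all standard modules]{Combinatorial bases of principal subspaces of all standard modules for twisted and untwisted affine Lie algebras}
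\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every affine Lie algebra and every dominant integral highest weight of positive level, we construct a quasi-particle basis of the principal subspace. We obtain fermionic character formulas for all principal subspaces and all standard modules. We also find defining relations for the principal subspaces, proving a conjecture of Sadowski.
\end{abstract}

\maketitle

\section{Introduction}

Principal subspaces $W(\Lambda)$ of standard modules $L(\Lambda)$ go back to Feigin and Stoyanovsky \cite{FS}. Georgiev \cite{G} gave bases for them in type $A_l^{(1)}$, made of coefficients of vertex operators called quasi-particles. When $\Lambda$ is a multiple of the basic weight, such bases are now known in every type. The untwisted types are covered by \cite{G,Bu1,Bu2,Bu3,BK1}, the types $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ by Butorac and Sadowski \cite{BS}, and the type $A_{2l}^{(2)}$ by Takenaka \cite{T}. The papers \cite{G,BK1,Bu4,BK2} treat the rectangular weights $k_0\Lambda_0+k_j\Lambda_j$, where $\Lambda_j$ has level one. These bases led to proofs \cite{BKP,OT,T} of the fermionic formulas for standard modules conjectured in \cite{KNS,HKOTT}.

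For other weights the results known to us concern type $A$. Ardonne, Kedem and Stone \cite{AKS} expressed characters of standard modules as combinations of fermionic sums, with coefficients from an inverse Kostka matrix. Presentations and bosonic characters for $\widehat{\mathfrak{sl}}_3$ were found in \cite{F+,S1}. Sadowski \cite{S2} computed two further families of characters and conjectured a presentation of $W(\Lambda)$ for all $\Lambda$ in type $A_l^{(1)}$.

In this work we remove all restrictions on the type and on the weight. A quasi-particle monomial belongs to our basis when it satisfies the usual bounds and each of its sub-configurations has a weight that occurs in $L(\Lambda)$.

Spanning is proved with the dual functional method of \cite{FS}. The proofs of linear independence cited above use tensor products of level one modules, which do not suffice here. We instead match quasi-particle monomials with the Lusztig data of the dual canonical basis. Under this matching a maximum over sub-configurations becomes the support function of a Mirkovi\'c--Vilonen polytope \cite{Kam,BKT}. That maximum is a form of the ultradiscrete tau function of Kuniba, Sakamoto and Yamada \cite{KSY}. Our operators on configurations are Schilling's crystal operators on rigged configurations \cite{Sc} and their duals \cite{SaS}, and the way we play one family against the other is modeled on \cite{KS}. The closest analogue of our condition is the description of level-restricted rigged configurations in type $A$, by means of tableaux, due to Schilling and Shimozono \cite{ScS}. The known characters for multiples of the basic weight are used as an input.

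To state the result, let the affine Lie algebra be built from a simple Lie algebra $\g$ and a diagram automorphism $\nu$, possibly trivial. Long roots of $\g$ have square length $2$. For a root $\alpha$, let $\ba$ be the average and $v_\alpha$ the size of its $\nu$-orbit, and put
\[
t_\alpha=2/\ip\alpha\alpha,\qquad \theta_\alpha=t_\alpha\ba,\qquad \mu_\alpha=\tfrac12\ip{\theta_\alpha}{\ba}.
\]
The \emph{colors} $i=1,\dots,l$ index representatives $\alpha_i$ of the orbits of simple roots, and a subscript $i$ stands for $\alpha_i$. A \emph{particle} is a triple $p=(i_p,n_p,m_p)$ consisting of a color, a \emph{charge} $n_p\ge1$ and a number $m_p\in v_{i_p}^{-1}\Z$. A \emph{configuration} $b$ is a finite multiset of particles. Put
\[
\kappa(p,p')=\ip{\ba_{i_p}}{\ba_{i_{p'}}}\min\{t_{i_{p'}}n_p,\,t_{i_p}n_{p'}\},
\]
\[
\gamma(b)=\sum_{p\in b}n_p\ba_{i_p},\qquad E(b)=\sum_{p\in b}m_p+\sum_{\{p,p'\}\subset b}\kappa(p,p'),\qquad \wt b=\gamma(b)-E(b)\delta .
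\]
Each $b$ defines a quasi-particle monomial $X_b$ of weight $\wt b$; see \eqref{Xb}.

\begin{thm}\label{main}
Let $\Lambda$ be a dominant integral weight of level $k\ge1$ with finite part $\lambda$. Let $B_\Lambda$ be the set of configurations $b$ such that
\begin{itemize}
\item[(a)] $n_p\le t_{i_p}k$ and $m_p\ge\mu_{i_p}n_p$ for every $p\in b$;
\item[(b)] $E(S)\ge\ip{\theta_\alpha}{\lambda+\gamma(S)}-\frac k2\ip{\theta_\alpha}{\theta_\alpha}$ for every sub-multiset $S\subset b$ and every positive root $\alpha$ of $\g$.
\end{itemize}
Then $\{X_b\vv_\Lambda: b\in B_\Lambda\}$ is a basis of $W(\Lambda)$. Given {\rm(a)}, condition {\rm(b)} holds if and only if $\Lambda+\wt S$ is a weight of $L(\Lambda)$ for every $S\subset b$.
\end{thm}

Condition (b) forbids only finitely many sub-configurations. The presentation of $W(\Lambda)$ is Theorem \ref{pres}, and the characters of $W(\Lambda)$ and $L(\Lambda)$ are given in Theorems \ref{chW} and \ref{chL}.

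\section{Preliminaries}

\subsection{Affine Lie algebras and alcoves}
Let $\nu$ have order $v$ and act on $\g$ by permuting Chevalley generators. Let $\zeta$ be a primitive $v$-th root of unity and $\g_{(j)}$ the $\zeta^j$-eigenspace of $\nu$. Let $\n$ be the sum of the root spaces of $\g$ for the positive roots $\Delta_+$. Put
\[
\widetilde\g=\coprod_{m\in\frac1v\Z}\g_{(vm)}\otimes t^m\oplus\mathbb C\mathbf c\oplus\mathbb C\mathbf d,\qquad
\bn=\coprod_{m\in\frac1v\Z}\n_{(vm)}\otimes t^m .
\]
Every affine Lie algebra has this form \cite{K}. We normalize $\delta(\mathbf d)=1$, so the least positive imaginary root is $\delta/v$.

Let $\V$ be the real span of the $\ba_i$. We use the coordinates $\xi_i=\ip{\ba_i}\xi/\mu_i$ on $\V$, and let $P$ be the set of points with integer coordinates. A weight $\omega=\gamma-E\delta$ is viewed as the affine function $\omega(\xi)=\ip\gamma\xi-E$. The zero sets of the real roots, or \emph{walls}, cut $\V$ into alcoves.

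For an alcove $\al$, let $\tn_\al$ be the sum of the root spaces of $\widetilde\g$ whose roots are positive on $\al$, and let $\bn_\al=\bn\cap\tn_\al$. Write $\al\le\al'$ if $\bn_\al\subset\bn_{\al'}$. For $\xi\in P$, let $\al_\xi^+$ and $\al_\xi^-$ be the alcoves at $\xi$ in the dominant and antidominant directions. The fundamental alcove is $\al_0=\al_0^+$. The subalgebra $\bn_{\ge0}=\bn_{\al_0}$ is generated by the $x_{\alpha_i}(m)$ with $m\ge0$.

Let $\Delta'_+$ be $\Delta_+$, with the $\nu$-fixed roots removed in type $A_{2l}^{(2)}$. For $\alpha\in\Delta'_+$ and $j\in\Z$, exactly one root $\beta_{\alpha,j}$ of $\bn$ has the wall $\ip\ba\xi=j\mu_\alpha$. It equals $\ba-j\mu_\alpha\delta$, or twice this if $j$ is odd and $\alpha+\nu\alpha$ is a root. Every root of $\bn$ has this form. For fixed $\alpha$, the root vectors $e_\beta$ with $\beta=\beta_{\alpha,j}$ span a subalgebra $\bn_\alpha$.

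The translations in the Weyl group form the lattice $M=\sum_i\Z\theta_i\subset P$, and
\[
T_\eta\Lambda=\Lambda+k\eta-\bigl(\ip\lambda\eta+\tfrac k2\ip\eta\eta\bigr)\delta .
\]
Put $c_\xi=\frac k2\ip\xi\xi-\ip\lambda\xi$. Applying $T_{-\xi}$ shows that
\begin{equation}\label{wts}
\omega(\xi)\le c_\xi\quad\text{if $\xi\in M$ and $\Lambda+\omega$ is a weight of $L(\Lambda)$.}
\end{equation}
The set of weights of $L(\Lambda)$ is stable under subtraction of $\delta/v$ \cite[\S12.6]{K}. For a weight $\Omega$ and a real root $\beta$, put $K_\beta(\Omega)=\max\{0,-\Omega(\beta^\vee)\}$. Direct substitution gives
\begin{equation}\label{tight}
\beta(j\theta_\alpha)>0,\qquad K_\beta(\Lambda)\,\beta(j\theta_\alpha)=c_{j\theta_\alpha}\qquad(\beta=\beta_{\alpha,j},\ j\ge1).
\end{equation}

\subsection{Demazure modules}
\begin{thm}[{\cite[Lemme 26]{Ma}}]\label{mathieu}
Let $\vv_\Omega$ be an extremal vector of weight $\Omega$ in a standard module, and let $\al$ be an alcove. The annihilator of $\vv_\Omega$ in $U(\tn_\al)$ is the left ideal generated by the imaginary root vectors of $\tn_\al$ and the $e_\beta^{K_\beta(\Omega)+1}$, where $\beta$ runs over the real roots of $\tn_\al$.
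\end{thm}

\subsection{Lusztig data}
Let $\al\le\al'$. A minimal gallery from $\al$ to $\al'$ crosses, in order, the walls of certain roots $\beta_1,\dots,\beta_N$ of $\bn$. Read backwards it is a reduced word relative to the base alcove $\al'$. It gives a PBW basis $e_{\beta_N}^{a_N}\cdots e_{\beta_1}^{a_1}$ of a quantum unipotent subalgebra of $U_{\mathsf q}(\tn_{\al'})$. We use the following facts.
\begin{itemize}
\item[(L1)] The dual canonical basis contains a basis of this subalgebra. It is the unique basis fixed by the dual bar involution and unitriangular over the dual PBW basis, with off-diagonal entries in $\mathsf q\Z[\mathsf q]$ \cite[\S4]{Ki1}. Each gallery therefore labels it by \emph{Lusztig data} $(a_j)\in\Z_{\ge0}^N$.
\item[(L2)] These bases are compatible with the braid automorphisms \cite{Lu}. Prolonging the gallery at either end extends the data by zeros.
\item[(L3)] A braid move changes only the entries involved and preserves $\sum a_j\beta_j$. In type $A_1\times A_1$ it swaps two entries. In type $A_2$ it sends $(a,a',a'')$ to $(a'+a''-u,\,u,\,a+a'-u)$, where $u=\min\{a,a''\}$ \cite{BZ}.
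\end{itemize}
Let $\cL[\al,\al']$ be the resulting set of labels, and let $\cL$ be the union of these sets. For $a\in\cL$ and $\xi\in\V$ put
\[
\wt a=\sum_j a_j\beta_j,\qquad \tau_\xi(a)=\sum_j a_j\max\{\beta_j(\xi),0\},
\]
using a gallery through an alcove whose closure contains $\xi$. By (L3) this is well defined. The function $\xi\mapsto\tau_\xi(a)$ is continuous and affine on each alcove. It jumps by the affine function $a_j\beta_j$ across the $j$-th wall of a gallery, so it determines $a$.

\section{Principal Subspaces}

Put $U=U(\bn)$. The principal subspace of $L(\Lambda)$ is $W(\Lambda)=U\vv_\Lambda$. For an extremal weight $\Omega$ we likewise write $W(\Omega)=U\vv_\Omega$.

\subsection{The dual space}
Let $A$ be the union, over all alcoves $\al$, of the graded duals of $U/U\bn_\al$. It is a commutative algebra under the product dual to the coproduct. It contains the graded dual $W(\Omega)^*$ of each $W(\Omega)$. For homogeneous $f\ne0$ in $A$ put
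\[
\tau_\xi(f)=\max\{\omega(\xi): f(U\,U_\omega)\ne0\},
\]
where $U_\omega$ is the weight space of weight $\omega$.

\begin{lem}\label{can}
There is a basis $\{f_a\}_{a\in\cL}$ of $A$ such that $f_a$ is supported on $U_{\wt a}$ and $\tau_\xi(f_a)=\tau_\xi(a)$ for all $\xi\in\V$.
\end{lem}
\begin{proof}
Let $\bn^{\al}$ be the sum of the root spaces of $\bn$ not in $\bn_\al$. For $\al\le\al'$, the PBW monomials of a gallery form a basis of $U/(\bn^{\al'}U+U\bn_\al)$. The duals of these quotients exhaust $A$. Specializing the dual canonical basis at $\mathsf q=1$ gives bases $\{f_a\}$ of these duals, which by (L2) are compatible up to sign.

Fix $\xi$ and $c\ge0$, and take a gallery through an alcove $\mathfrak c$ whose closure contains $\xi$. We have $U=U(\bn^{\mathfrak c})U(\bn_{\mathfrak c})$. Weights of the first factor are $\le0$ at $\xi$, and weights of the second are $\ge0$. So the left ideal generated by the $U_\omega$ with $\omega(\xi)>c$ is spanned by the products whose second factor has weight $>c$ at $\xi$. The functionals in our dual space that vanish on this ideal are therefore spanned by the dual PBW elements with $\tau_\xi(a)\le c$.

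The same argument applies to $U_{\mathsf q}(\tn_{\al'})$, which has the corresponding factorization \cite[Theorem 1.1]{Ki2}. There the ideal is bar-invariant, so the span of these dual PBW elements is stable under the dual bar involution. By (L1) it is also spanned by the dual canonical elements with the same labels. Specializing, $\tau_\xi(f_a)\le c$ if and only if $\tau_\xi(a)\le c$.
\end{proof}

\subsection{Quasi-particles}
Each $U/U\bn_\al$ is a $\nu$-twisted module for the universal affine vertex algebra of $\n$ \cite{Li}. The quasi-particles $x_{n\alpha}(m)$ are defined by
\[
x_{n\alpha}(z)=Y\bigl(x_\alpha(-1)^n\mathbf 1,z\bigr)=\sum_m x_{n\alpha}(m)z^{-m-n}.
\]
On a standard module of level at most $k$ we have \cite{Li}
\begin{equation}\label{int}
x_{(t_\alpha k+1)\alpha}(z)=0 .
\end{equation}
Let $A^k\subset A$ consist of the $f$ that vanish on $Ux_{(t_ik+1)\alpha_i}(m)$ for all $i$ and $m$.

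Number the particles of a configuration $b$ as $1,\dots,r$: by increasing color, then by decreasing charge, then by increasing $m_p$. Define
\begin{equation}\label{Xb}
X_b=x_{n_r\alpha_{i_r}}(-\widetilde m_r)\cdots x_{n_1\alpha_{i_1}}(-\widetilde m_1),\qquad \widetilde m_p=m_p+\sum_{p'<p}\kappa(p',p).
\end{equation}
The \emph{charge-type} of $b$ is the list $\mathbf n=(i_p,n_p)_p$. We order charge-types with the same $\gamma$ first by $\max_p n_p/t_{i_p}$, and then lexicographically by $(n_1,n_2,\dots)$. For configurations of the same weight, we write $b>b'$ if $b$ has the greater charge-type, or if the charge-types agree and $(m_1,m_2,\dots)$ is lexicographically \emph{smaller} for $b$. Let $\cC$ be the set of all configurations, and put
\[
\tau_\xi(b)=\max_{S\subset b}\,(\wt S)(\xi).
\]
Condition (b) says that $\tau_{\theta_\alpha}(b)\le c_{\theta_\alpha}$ for all $\alpha\in\Delta_+$.

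Let $\Lambda^\circ$ be the basic weight. Its finite part is $0$, except in type $A_{2l}^{(2)}$, where it is the spin weight of $\g_{(0)}$.

\begin{thm}[\cite{G,Bu1,Bu2,Bu3,BK1,BS,T}]\label{vac}
The multiplicity of $k\Lambda^\circ+\omega$ in $W(k\Lambda^\circ)$ is the number of configurations of weight $\omega$ with $n_p\le t_{i_p}k$ and $m_p\ge n_p/v_{i_p}$ for all $p$.
\end{thm}

In type $A_{2l}^{(2)}$ the reference \cite{T} uses a lift of $\nu$ of order four, which shifts energies of color $l$ by a quarter of the charge.

\section{Combinatorial Bases}

\subsection{Relations among quasi-particles}
We use the relations among quasi-particles in dual form.

\begin{lem}\label{lead}
Let $f\in A$ be nonzero and homogeneous.
\begin{itemize}
\item[(i)] There is a greatest configuration $b=\lc(f)$ with $f(X_b)\ne0$.
\item[(ii)] For each $S\subset b$ there is $j\in\frac1v\Z_{\ge0}$ with $f(U\,U_{\wt S+j\delta})\ne0$. In particular $\tau_\xi(b)\le\tau_\xi(f)$ for all $\xi$.
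\item[(iii)] $f\in A^k$ if and only if $n_p\le t_{i_p}k$ for all $p\in b$.
\end{itemize}
\end{lem}
\begin{proof}
For a charge-type $\mathbf n$ put
\[
f_{\mathbf n}=z_1^{n_1}\cdots z_r^{n_r}\,f\bigl(x_{n_r\alpha_{i_r}}(z_r)\cdots x_{n_1\alpha_{i_1}}(z_1)\bigr).
\]
By the twisted Jacobi identity, this is the expansion for $|z_1|\ll\dots\ll|z_r|$ of a rational function of the $z_p^{1/v}$ that does not depend on the order of the operators. Its poles lie on the divisors $z_p=0$ and $z_p^{1/v}=\zeta^jz_{p'}^{1/v}$. Its expansion along the latter is obtained by replacing the two operators by the vertex operator of
\begin{equation}\label{ope}
Y\bigl(x_\alpha(-1)^n\mathbf 1,z_p-z_{p'}\bigr)\,x_{\alpha'}(-1)^{n'}\mathbf 1 .
\end{equation}
Here $n=n_p$, $n'=n_{p'}$, $\alpha'=\alpha_{i_{p'}}$ and $\alpha=\nu^{\pm j}\alpha_{i_p}$, the sign being immaterial below.

The $x_{\alpha_i}(m)$ generate $U$, so some $f_{\mathbf n}$ is nonzero. Take the greatest such $\mathbf n$. We claim that $f_{\mathbf n}$ has order at least
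\[
N_j(p,p')=\ip\alpha{\alpha'}\min\{t_{\alpha'}n,\,t_\alpha n'\}
\]
along this divisor. This is clear if $\ip\alpha{\alpha'}=0$.

Let $\ip\alpha{\alpha'}<0$. By symmetry we may assume that $\alpha'$ is not shorter than $\alpha$. Then $\alpha+2\alpha'$ is not a root, so $x_\alpha(m)$ kills $x_{\alpha'}(-1)^{n'}\mathbf 1$ for $m\ge1$. So does $x_\alpha(0)^s$ for $s>n'|\alpha'(\alpha^\vee)|$. The $x_\alpha(m)$ commute, so the pole of \eqref{ope} has order at most $\min\{n,n'|\alpha'(\alpha^\vee)|\}=-N_j$.

Let $\alpha=\alpha'$, and assume $n\le n'$. We compute in the commutative differential algebra generated by $x=x_\alpha(-1)\mathbf 1$. The coefficient of $(z_p-z_{p'})^s$ in \eqref{ope} is a multiple of $\partial^s(x^n)x^{n'}$. For $s<2n$, every monomial of $\partial^s(x^n)$ contains $x$ or $\partial x$, so the coefficient lies in the ideal generated by $x^{n'+1}$ and $\partial(x^{n'+1})$. Its contribution is obtained by differentiating and specializing $f_{\mathbf n'}$, where $\mathbf n'$ has the charges $n'+1,1,\dots,1$ in place of $n',n$. Since $\mathbf n'>\mathbf n$, the contribution is zero. This proves the claim.

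Hence $f_{\mathbf n}=Gh$, where
\[
G=\prod_{p<p'}\prod_{j=0}^{v-1}\bigl(z_p^{1/v}-\zeta^jz_{p'}^{1/v}\bigr)^{N_j(p,p')}.
\]
Here $h\ne0$ is a Laurent polynomial in the $z_p^{1/v_{i_p}}$, symmetric in the variables of equal color and charge. The factor of $G$ belonging to $p,p'$ has degree $\kappa(p,p')$.

Let $\prod z_p^{m_p}$ be the lexicographically smallest monomial of $h$, and let $b$ be the corresponding configuration. The expansion of $G$ is a nonzero multiple of $\prod_p z_p^{\widetilde m_p-m_p}$ times a power series in the ratios $(z_p/z_{p'})^{1/v}$, $p<p'$, with constant term $1$. So $f(X_b)\ne0$, and $f(X_{b'})=0$ for $b'>b$. This proves (i), and (iii) follows from the definition of the order on charge-types.

For (ii), put the operators of $S$ on the right. The least total degree of $Gh$ in the variables of $S$ is at most $E(S)$, and the coefficient in that degree is nonzero.
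\end{proof}

By Gaussian elimination, a finite-dimensional space of functionals of one weight has exactly as many leading configurations $b$ as its dimension, and the corresponding $X_b$ give a basis of its dual.

\begin{prop}\label{span}
Let $b=\lc(f)$ with $f\in W(\Lambda)^*$. Then $b\in B_\Lambda$, and $\Lambda+\wt S$ is a weight of $L(\Lambda)$ for every $S\subset b$. In particular the vectors $X_b\vv_\Lambda$, $b\in B_\Lambda$, span $W(\Lambda)$.
\end{prop}
\begin{proof}
The bound on charges follows from \eqref{int} and Lemma \ref{lead}(iii). Modulo $U\bn_{\ge0}$, a weight $n\ba_i-m\delta$ occurs in $U$ only if $m\ge\mu_in$. So Lemma \ref{lead}(ii), applied to single particles, completes (a). It also shows that $\Lambda+\wt S+j\delta$ is a weight for some $j\in\frac1v\Z_{\ge0}$. Hence $\Lambda+\wt S$ is a weight, and (b) follows from \eqref{wts}.
\end{proof}

\subsection{Presentations}
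Let $I_\Lambda\subset U$ be the left ideal generated by
\begin{itemize}
\item the subalgebra $\bn_{\ge0}$;
\item the $x_{(t_ik+1)\alpha_i}(m)$, which are finite sums modulo $U\bn_{\ge0}$;
\item the elements $e_\beta^{K_\beta(\Lambda)+1}$ with $\beta=\beta_{\alpha,1}$, $\alpha\in\Delta'_+$.
\end{itemize}
In type $A_l^{(1)}$ the last elements are $x_\alpha(-1)^{k+1-\ip\alpha\lambda}$, and the next theorem is the presentation conjectured in \cite{S2}.

\begin{thm}\label{pres}
The annihilator of $\vv_\Lambda$ in $U$ is $I_\Lambda$.
\end{thm}

We need two lemmas.

\begin{lem}\label{matrix}
Every homogeneous $f\in A^k$ lies in $W(\Omega)^*$ for some $\Omega=T_{-\eta}(k\Lambda^\circ)$ with $\eta$ dominant.
\end{lem}
\begin{proof}
If $\eta\in M$ pairs integrally with all roots of $\g$, the shift $x_\alpha(m)\mapsto x_\alpha(m+\ip\eta\alpha)$ is an automorphism of $\bn$. It preserves $A^k$ and translates the extremal weights. After such a shift we may assume that $f(U\,U_{n\ba_i-m\delta})=0$ whenever $m<n/v_i$.

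The elements of $A^k$ with this property include $W(k\Lambda^\circ)^*$; in type $A_{2l}^{(2)}$ use \eqref{wts} with $\xi=\theta_l$. By Lemma \ref{lead}, their leading configurations are among those counted in Theorem \ref{vac}. So the two spaces coincide.
\end{proof}

\begin{lem}\label{rankone}
Let $f\in W(\Omega)^*$ be homogeneous, where $\Omega$ has level at most $k$. Suppose that $f$ vanishes on $U\bn_{\ge0}$ and on $Ue_\beta^{K_\beta(\Lambda)+1}$ for $\beta=\beta_{\alpha,1}$. Then $f(U\,U(\bn_\alpha)_\omega)=0$ whenever $\omega(j\theta_\alpha)>c_{j\theta_\alpha}$ for some $j\ge1$.
\end{lem}
\begin{proof}
The only root of $\bn_\alpha$ that is negative at $0$ and positive at $\theta_\alpha$ is $\beta_{\alpha,1}$. So the case $j=1$ follows from \eqref{tight} and the PBW theorem.

In general, suppose that $f(u\,\cdot\,)$ is nonzero on $U(\bn_\alpha)_\omega$ for a homogeneous $u\in U$. Lemma \ref{lead} applies to this functional, with $\alpha$ as the only color. By \eqref{int} and the case $j=1$, its leading configuration satisfies
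\[
t_\alpha k\ge n_1\ge n_2\ge\cdots,\qquad m_p\ge0,\qquad 2\mu_\alpha n_p-m_p\le c_{\theta_\alpha}.
\]
Since $\kappa(p,p')=2\mu_\alpha\min\{n_p,n_{p'}\}$ and $c_{\theta_\alpha}\ge0$, we get
\[
\omega(j\theta_\alpha)=\sum_p\bigl(2(j-p+1)\mu_\alpha n_p-m_p\bigr)\le\sum_{p=1}^j\bigl(2(j-p)\mu_\alpha t_\alpha k+c_{\theta_\alpha}\bigr)=c_{j\theta_\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
Clearly $I_\Lambda\vv_\Lambda=0$. Let $f\in A$ be homogeneous and vanish on $I_\Lambda$. We must show that $f\in W(\Lambda)^*$.

For an alcove $\al\ge\al_0$ write $\tn_\al=\bn_\al\oplus\mathfrak h_+\oplus\mathfrak s$. Here $\mathfrak h_+$ is spanned by imaginary root vectors and $\mathfrak s$ by root vectors with negative finite part. Let $\hat f$ be the functional on $U(\tn_\al)$ that agrees with $f$ on $U(\bn_\al)$ and vanishes on $U(\tn_\al)(\mathfrak h_+\oplus\mathfrak s)$. Suppose that $f\in W(\Omega)^*$, where $\vv_\Omega$ is a highest weight vector for some alcove $\le\al_0$. Then $\mathfrak h_+\oplus\mathfrak s$ kills $\vv_\Omega$, so $\hat f$ is a matrix coefficient of $\vv_\Omega$. Every element of $U$ lies in $U(\bn_\al)$ for large $\al$. By Theorem \ref{mathieu} it therefore suffices to prove, for all large $\al$, that
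\begin{equation}\label{goal}
\hat f\bigl(U(\tn_\al)\,e_\beta^{K_\beta(\Lambda)+1}\bigr)=0\quad\text{for all roots $\beta$ of $\bn_\al$.}
\end{equation}

\emph{Step 1.} Assume that $\Omega$ can be chosen of level less than $k$. Then $K_\beta(\Omega)\le K_\beta(\Lambda)$ for all but finitely many roots $\beta$ of $\bn$, and \eqref{goal} holds for those $\beta$.

Let $\beta=\beta_{\alpha,j}$ be one of the remaining roots, and put $K=K_\beta(\Lambda)$. For large $\al$, the algebra $\mathfrak s$ kills $e_\beta^{K+1}\vv_\Omega$. Since $\mathfrak h_+$ normalizes $\bn_\alpha$ and kills $\vv_\Omega$,
\[
U(\tn_\al)\,e_\beta^{K+1}\vv_\Omega\subset\sum_{s\ge0}U\,U(\bn_\alpha)_{(K+1)\beta+s\delta}\,\vv_\Omega .
\]
If $j\le0$, these weight spaces lie in $U\bn_{\ge0}$. If $j\ge1$, apply \eqref{tight} and Lemma \ref{rankone}. In both cases \eqref{goal} follows.

\emph{Step 2.} In general, Lemma \ref{matrix} provides an $\Omega$ of level $k$. For $N\ge1$, the power $f^N$ lies in $W(N\Omega)^*$. Root vectors act on the right by derivations, so $f^N$ vanishes on the ideal belonging to the weight $N\Lambda+\Lambda^\circ$. That weight has level $Nk+1$, so Step 1 gives $f^N\in W(N\Lambda+\Lambda^\circ)^*$.

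Now fix $\al$, and let $D_\beta$ be the largest $s$ with $\hat f(U(\tn_\al)e_\beta^s)\ne0$. The extension of $f^N$ is $\hat f^N$, and the graded dual of $U(\tn_\al)$ is a domain. Hence
\[
ND_\beta\le K_\beta(N\Lambda+\Lambda^\circ)=NK_\beta(\Lambda)+K_\beta(\Lambda^\circ).
\]
Letting $N\to\infty$ gives \eqref{goal}.
\end{proof}

\section{Proof of linear independence}

We construct an injection $\cC\to\cL$ that preserves the weight and all $\tau_\xi$ with $\xi\in P$. In Subsections \ref{ssF} and \ref{ssphi}, $\g$ is simply laced and $\nu$ is trivial. Thus $\xi_i=\ip\xi{\alpha_i}$ and $\kappa(p,p')=\ip{\alpha_{i_p}}{\alpha_{i_{p'}}}\min\{n_p,n_{p'}\}$.

\subsection{The maps $F_{i,d}$ and $F^*_{i,d}$}\label{ssF}
For $\cX=\cC$ or $\cX=\cL$, and $d\in\Z$, put
\begin{align*}
\cX_{i,d}&=\{b\in\cX:\tau_\xi(b)=0\text{ for some $\xi\in P$ with }\xi_i=d\},\\
\cX^*_{i,d}&=\{b\in\cX:\tau_\xi(b)=(\wt b)(\xi)\text{ for some $\xi\in P$ with }\xi_i=d\}.
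\end{align*}
The first condition persists when the coordinates of $\xi$ decrease, and the second when they increase.

\begin{prop}\label{ops}
For $\cX=\cC$ and $\cX=\cL$ there are injections $F_{i,d}:\cX_{i,d}\to\cX_{i,d}$ and $F^*_{i,d}:\cX^*_{i,d}\to\cX^*_{i,d}$, each adding $\alpha_i-d\delta$ to the weight, with the following properties.
\begin{itemize}
\item[(i)] $\cX_{i,d}=\bigsqcup_{s\ge0}F_{i,d}^s\,\cX_{i,d+1}$ and $\cX^*_{i,d}=\bigsqcup_{s\ge0}(F^*_{i,d})^s\,\cX^*_{i,d-1}$.
\item[(ii)] For $\xi\in P$ we have $\tau_\xi(F_{i,d}b)=\tau_\xi(b)+\xi_i-d$ if $\xi_i\ge d$, and $\tau_\xi(F^*_{i,d}b)=\tau_\xi(b)$ if $\xi_i\le d$.
\item[(iii)] For $i\ne j$, the maps $F_{i,d}$ and $F^*_{j,e}$ preserve $\cX_{i,d}\cap\cX^*_{j,e}$ and commute on it. This set is the disjoint union of the sets $F_{i,d}^s(F^*_{j,e})^{s'}(\cX_{i,d+1}\cap\cX^*_{j,e-1})$.
\end{itemize}
\end{prop}

\begin{proof}[Proof for $\cL$]
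We have $\tau_\xi(a)=0$ if and only if $a\in\cL[\al_\xi^-,\al']$ for some $\al'$. Given $a\in\cL_{i,d}$, take such a $\xi$ with $\xi_i=d$, and a gallery from $\al_\xi^-$ that first crosses the wall of $\beta=\alpha_i-d\delta$. Let $F_{i,d}$ add one to the first entry. This is unaffected by lowering the other coordinates of $\xi$. Indeed, between the new starting alcove and the old second alcove, $\beta$ is the only root with finite part $\alpha_i$. So on any gallery between them, a datum of weight $s\beta$ is concentrated at $\beta$. Define $F^*_{i,d}$ in the same way, using the last entry of a gallery ending at $\al_\xi^+$.

If the other coordinates of $\xi$ are low enough, the gallery can be continued through any prescribed alcove on the positive side of $\beta$. This gives (i) and (ii) for $F_{i,d}$, and the case of $F^*_{i,d}$ is symmetric. For $i\ne j$ there is a gallery that begins with $\alpha_i-d\delta$ and ends with $\alpha_j-e\delta$. This gives (iii).
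\end{proof}

\begin{proof}[Proof for $\cC$]
Put $m_p^*=m_p+\sum_{p'\ne p}\kappa(p,p')$. Taking the other coordinates of $\xi$ very negative, or very positive, shows that
\[
\cC_{i,d}=\{b: m_p\ge dn_p\text{ if }i_p=i\},\qquad \cC^*_{i,d}=\{b: m^*_p\le dn_p\text{ if }i_p=i\}.
\]
Replacing each $m_p$ by $-m_p^*$ is an involution $b\mapsto b^\vee$. Passing to complements of subsets gives
\begin{equation}\label{dual}
\tau_{-\xi}(b^\vee)=\tau_\xi(b)-(\wt b)(\xi).
\end{equation}
We set $F^*_{i,d}b=(F_{i,-d}\,b^\vee)^\vee$, so it suffices to prove (i) and (ii) for $F_{i,d}$. The translations $m_p\mapsto m_p+\eta_{i_p}n_p$, $\eta\in P$, reduce us to $d=0$.

Adjoin a dummy particle $(i,0,0)$, and let $\varepsilon_i$ be the maximum of $n_p-m_p$ over the particles of color $i$. Among those attaining it, let $p$ have the largest charge. The map $F_{i,0}$ replaces $n_p$ by $n_p+1$ and keeps $m_p$. It subtracts $\ip{\alpha_i}{\alpha_{i_{p'}}}$ from $m_{p'}$ for every other particle with $n_{p'}>n_p$. Thus $m^*_{p'}$ is unchanged for $p'\ne p$.

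A particle $p'$ of color $i$ with $n_{p'}>n_p$ satisfies
\begin{equation}\label{gap}
m_{p'}-m_p\ge n_{p'}-n_p+1\ge2 .
\end{equation}
So the result lies in $\cC_{i,0}$, the number $\varepsilon_i$ grows by one, and $p$ now has the smallest charge among the particles attaining it. Conversely, if $\varepsilon_i\ge1$, the move can be undone at such a particle of smallest charge. Since $\varepsilon_i=0$ exactly on $\cC_{i,1}$, this proves (i).

For (ii), let $\xi_i\ge0$, and let $\ell(S)$ and $\ell'(S)$ be the values of $(\wt S)(\xi)$ before and after the move. If $p\in S$, then $\ell'(S)=\ell(S)+\xi_i$. If $p\notin S$, then
\[
\ell'(S)=\ell(S)+\xi_i-D(n_p),\qquad\text{where}\quad D(n)=\xi_i-\sum_{p'\in S,\ n_{p'}>n}\ip{\alpha_i}{\alpha_{i_{p'}}}.
\]
Suppose $D(n_p)<0$. Then $S$ contains a particle $p'$ of color $i$ with $n_{p'}>n_p$; take one of smallest charge. Let $S'$ be $S$ with $p'$ replaced by $p$. We have $D(n)\le D(n_p)$ for $n_p\le n<n_{p'}$, so \eqref{gap} gives
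\[
\ell(S')-\ell(S)=m_{p'}-m_p-\sum_{n=n_p}^{n_{p'}-1}\bigl(D(n)+2\bigr)\ge-D(n_p).
\]
It follows that $\ell'(S)\le\tau_\xi(b)+\xi_i$ for every $S$.

Suppose $D(n_p)>0$. Let $p'$ be a particle of color $i$ in $S$ of largest charge $\le n_p$, or the dummy if there is none, and define $S'$ as before. Then $D(n)\ge D(n_p)\ge1$ for $n_{p'}\le n<n_p$, so
\[
\ell(S')-\ell(S)=m_{p'}-m_p+\sum_{n=n_{p'}}^{n_p-1}D(n)\ge(n_p-m_p)-(n_{p'}-m_{p'})\ge0 .
\]
Hence some maximizer $S$ of $\ell$ contains $p$ or has $D(n_p)\le0$. For this $S$ we have $\ell'(S)\ge\tau_\xi(b)+\xi_i$, which proves (ii).

For (iii), note that $F_{j,e}^*$ and its inverse change the pair $(n_p,m_p)$ only for the selected particle. Likewise $F_{i,d}$ and its inverse change $(n_p,m_p^*)$ only for the selected particle. So the same two particles are selected in either order. The resulting $m_p$ agree for all particles except possibly the one selected by $F^*_{j,e}$, and that one is determined by the weight.
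\end{proof}

\subsection{The map $\phi$}\label{ssphi}

\begin{prop}\label{phi}
There is an injection $\phi:\cC\to\cL$ that preserves the weight and all $\tau_\xi$, $\xi\in P$, and commutes with all $F_{i,d}$ and $F^*_{i,d}$.
\end{prop}
\begin{proof}
We use induction on the total charge. For $S\in\cC$ put $r^{(s)}=\sum_{p\in S,\,n_p\ge s}\alpha_{i_p}$, and let $\rho\in P$ have all coordinates $1$. Then
\begin{equation}\label{square}
(\wt S)(\xi)=\sum_{s\ge1}\Bigl(\ip{\xi+\rho}{r^{(s)}}-\tfrac12\ip{r^{(s)}}{r^{(s)}}\Bigr)-\sum_{p\in S}m_p .
\end{equation}

Let the color $i$ occur in $b$. Let $d_i$ be the largest $d$ with $b\in\cC_{i,d}$, and $d_i^*$ the smallest $d$ with $b\in\cC^*_{i,d}$. Write $b=F_{i,d_i}^sb'$ with $b'\in\cC_{i,d_i+1}$ and $s\ge1$. By induction $\phi(b')\in\cL_{i,d_i+1}$, and we put $\phi_i(b)=F_{i,d_i}^s\phi(b')$. Define $\phi_i^*(b)$ in the same way, using $F^*_{i,d_i^*}$. Proposition \ref{ops} and the induction hypothesis give
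\begin{equation}\label{half}
\tau_\xi(\phi_ib)=\tau_\xi(b)\ \text{ if }\xi_i\ge d_i,\qquad \tau_\xi(\phi_i^*b)=\tau_\xi(b)\ \text{ if }\xi_i\le d_i^*,
\end{equation}
and also $\phi_i(b)=\phi^*_j(b)$ for $i\ne j$.

Suppose we know that all the $\phi_i(b)$ and $\phi_i^*(b)$ coincide, and call their value $\phi(b)$. Then $\phi$ commutes with the operators, and it is injective by Proposition \ref{ops}(i). By \eqref{half}, it remains to compare $\tau_\xi$ when $\xi_i<d_i$ for all colors of $b$. In that case $\tau_\xi(b)=0$ by \eqref{square}. By Lemma \ref{can}, $f_{\phi(b)}$ vanishes on $Ux_{\alpha_i}(m)$ for all $i$ and all $m\ge-\xi_i$. These $x_{\alpha_i}(m)$ generate $\bn_{\al_\xi^+}$, so $\tau_\xi(\phi b)=0$ too.

The coincidence is immediate if at least three colors occur. Suppose at most two occur, and let $a\in\cL$ have the weight of $b$. By Lemma \ref{can}, $\tau_\xi(a)$ depends only on the coordinates of those colors. It is affine on the alcoves of the corresponding root subsystem, whose vertices are integral. So $a$ is determined by $\tau_\xi(a)$, $\xi\in P$, and it suffices to extend \eqref{half} to all $\xi\in P$.

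If only one color $i$ occurs, both $\tau_\xi(\phi_ib)$ and $\tau_\xi(b)$ vanish for $\xi_i\le d_i$, and the case of $\phi_i^*$ is dual. If two colors occur, call them $1$ and $2$. By symmetry it suffices to treat $a=\phi_1(b)=\phi_2^*(b)$. By \eqref{half}, $\tau_\xi(a)=\tau_\xi(b)$ outside the quadrant $\xi_1<d_1$, $\xi_2>d_2^*$. If the two colors are not adjacent, each side is a function of $\xi_1$ plus a function of $\xi_2$, and equality holds everywhere.

Let the colors be adjacent. For $\eta\in P$ consider the tropical Pl\"ucker relation
\begin{equation}\label{plu}
\tau_{\eta+(1,-1)}+\tau_{\eta+(-1,1)}=\max\{\tau_{\eta+(1,0)}+\tau_{\eta-(1,0)},\ \tau_{\eta+(0,1)}+\tau_{\eta-(0,1)}\}.
\end{equation}
It holds for every element of $\cL$ of this weight. Indeed, let $(a_1,a_{12},a_2)$ be the entries at the three walls through $\eta$. After subtracting an affine function from $\tau$, (L3) shows that both sides equal $a_{12}+\max\{a_1,a_2\}$. The relation expresses $\tau_{\eta+(-1,1)}$ through values with smaller $\xi_2-\xi_1$, a quantity bounded below on the quadrant. So it suffices to prove \eqref{plu} for $b$.

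If $\eta_i>d_i$ or $\eta_i<d_i^*$ for some $i$, this follows from \eqref{half}. Otherwise translate $\eta$ to $0$, so that $m_p\ge0\ge m_p^*$ for all $p$. Write $r^{(s)}=(r_1^{(s)},r_2^{(s)})$, $\gamma(b)=(\gamma_1,\gamma_2)$ and $Q=r_1^2-r_1r_2+r_2^2$.

For $\xi=(0,-1)$, the summands of \eqref{square} are $r_1-Q\le0$. Hence $\tau_{(0,-1)}=0$, and likewise $\tau_{(-1,0)}=0$. By \eqref{dual}, $\tau_{(1,0)}=\gamma_1-E(b)$ and $\tau_{(0,1)}=\gamma_2-E(b)$. For $\xi=(1,-1)$, the summands $2r_1-Q$ are at most $1$, and at most $0$ if $r_1=0$. Hence $\tau_{(1,-1)}=\varepsilon_1$, and likewise $\tau_{(-1,1)}=\varepsilon_2$. We must therefore show that
\begin{equation}\label{last}
\varepsilon_1+\varepsilon_2=\max\{\gamma_1,\gamma_2\}-E(b).
\end{equation}

Take $S=b$ in the definition of $r^{(s)}$, and for $\{i,j\}=\{1,2\}$ put
\[
V_i(n)=\sum_{s\le n}\bigl(2+r_j^{(s)}-2r_i^{(s)}\bigr).
\]
For $p$ of color $i$ we have $V_i(n_p)=m_p-m_p^*\ge m_p\ge0$. Also $V_i(0)=0$, and $V_i$ is concave between consecutive charges of color $i$, counting $0$ as one. So $V_i\ge0$ up to the largest such charge.

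Let $n_0\ge0$ be the number of initial indices $s$ with $r^{(s)}=(2,2)$. Then $V_i(n_0)=0$. At $s=n_0+1$ we get $2r_i\le2+r_j$ whenever $r_i>0$, which forces $r_1,r_2\le1$. So color $i$ consists of the particles $(i,n_0,0)$ and $(i,n_i,m_i)$ with $n_i\ge n_0$, the first being absent if $n_0=0$.

Say $n_1\ge n_2$. Then $0\le m_i\le V_i(n_i)=n_2-n_0$, so $\varepsilon_i=n_i-m_i$. Finally $E(b)=m_1+m_2+n_0-n_2$ and $\max\{\gamma_1,\gamma_2\}=n_1+n_0$. This gives \eqref{last}.
\end{proof}

\subsection{Folding}
We return to an arbitrary type.

\begin{prop}\label{fold}
There is an injection $\phi:\cC\to\cL$ that preserves the weight and all $\tau_\xi$, $\xi\in P$.
\end{prop}
\begin{proof}
Each remaining type is a folding of the untwisted affinization of a simply laced $\g'$ by a diagram automorphism $\sigma$ of $\g'$ of order $r$ \cite{OSS}:
\[
\begin{array}{c|c|c|c|c}
\widetilde\g& C_l^{(1)},\,D_{l+1}^{(2)},\,A_{2l}^{(2)}& B_l^{(1)},\,A_{2l-1}^{(2)}& F_4^{(1)},\,E_6^{(2)}& G_2^{(1)},\,D_4^{(3)}\\ \hline
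\g'& A_{2l-1}& D_{l+1}& E_6& D_4
\end{array}
\]
Primes denote objects attached to $\g'$. The colors $i$ correspond to the $\sigma$-orbits $O_i$ of nodes. Setting $\xi'_j=\xi_i$ for $j\in O_i$ identifies $\V$ with the $\sigma$-fixed part of $\V'$, and walls with orbits of walls.

Put $g_i=r/t_i$ in the untwisted types and $g_i=1$ in the twisted types. The number $\varrho=g_i|O_i|/\mu_i$ is independent of $i$; it equals $r$, except in type $A_{2l}^{(2)}$, where it is $4$. Define
\[
\iota(\ba_i)=g_i\sum_{j\in O_i}\alpha'_j,\qquad \iota(\delta)=\varrho\,\delta' .
\]
Then $(\iota\omega)(\xi)=\varrho\,\omega(\xi)$ on $\V$. Each real root $\beta$ is sent to $g_\beta$ times the sum of an orbit of mutually orthogonal roots. For $\beta=\beta_{\alpha_i,d}$ we have $g_\beta=g_i$, except that $g_\beta=2$ for $i=l$ and odd $d$ in type $A_{2l}^{(2)}$.

Kashiwara's similarity embedding of the crystals $B(\infty)$ \cite[\S5]{Kas} replaces the operator of a simple root $\beta$ by the product of the $g_\beta$-th powers of the operators in its orbit. It commutes with the $*$-involution \cite{SaS}, and hence with Saito's reflections, which compute Lusztig data \cite{Sa}; see also \cite{J}. So it gives an injection $\iota:\cL\to\cL'$ that replaces the entry $a_\beta$ by $g_\beta a_\beta$ at each root of the orbit. In particular $\tau_\xi(\iota a)=\varrho\,\tau_\xi(a)$.

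Define $\iota:\cC\to\cC'$ by replacing $(i,n,m)$ with the particles $(j,g_in,g_im/\mu_i)$, $j\in O_i$. The formula for $\kappa$ gives $\wt\iota b=\iota\wt b$. The image consists of the $\sigma$-invariant configurations whose particles of colors in $O_i$ have $n,m\in g_i\Z$, with $m$ even for $i=l$ in type $A_{2l}^{(2)}$.

The nodes not fixed by $\sigma$ form $r$ mutually nonadjacent copies of one diagram. Once the particles of the fixed colors are chosen, the same optimal choice can be made on each copy. So for $\xi\in\V$ the maximum defining $\tau_\xi(\iota b)$ is attained on an invariant subset, and $\tau_\xi(\iota b)=\varrho\,\tau_\xi(b)$.

It remains to show that the map $\phi'$ of Proposition \ref{phi} sends $\iota\cC$ into $\iota\cL$. We use induction on the total charge. Let $i$ occur in $b$, let $j\in O_i$, and let $d$ be maximal with $\iota b\in\cC'_{j,d}$. Put $\beta=\beta_{\alpha_i,d}$ and $g=g_\beta$. The numbers $(d+1)n_p-m_p$ of the particles of color $j$ are all divisible by $g$, and so is their maximum $\varepsilon$.

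The inverse of $F_{j,d}$ lowers this number by $1$ for the selected particle $p$. It lowers it by $2$ for the other particles of color $j$ and charge at least $n_p$. For those of smaller charge the number is at most $\varepsilon-g$. So $g$ successive steps select the same $p$. They replace $(n_p,m_p)$ by $(n_p-g,m_p-gd)$, and add
\[
\ip{\alpha'_j}{\alpha'_{i_{p'}}}\bigl(\min\{n_p,n_{p'}\}-\min\{n_p-g,n_{p'}\}\bigr)
\]
to $m_{p'}$ for $p'\ne p$.

Do this for every $j\in O_i$. We claim that the result lies in $\iota\cC$. It is invariant, and divisibility is required only in the fixed colors. If $|O_i|>1$, these receive $r$ equal contributions. If $|O_i|=1$ in an untwisted type, all charges involved are divisible by $r$. If $i=l$ in type $A_{2l}^{(2)}$, the changes in color $l$ are even. This proves the claim.

Repeating, we obtain $\iota b=\prod_{j\in O_i}F_{j,d}^{\varepsilon}\,\iota b_0$, with $\iota b_0\in\cC'_{j,d+1}$ for all $j\in O_i$. By induction $\phi'(\iota b_0)=\iota a_0$ for some $a_0\in\cL$. We have $\tau_\xi(a_0)=\tau_\xi(b_0)=0$ when $\xi_i=d+1$ and the other coordinates are very negative. So $a_0$ can be written on a gallery that begins with the wall of $\beta$, and its first entry there is $0$. Let $a$ be obtained by changing this entry to $\varepsilon/g$. The walls in the orbit of $\beta$ are orthogonal, so
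\[
\phi'(\iota b)=\prod_{j\in O_i}F_{j,d}^\varepsilon\,\iota a_0=\iota a .
\]
Thus $\phi=\iota^{-1}\phi'\iota$ has the required properties.
\end{proof}

\subsection{A proof of linear independence}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{span}, it suffices to show that every $b\in B_\Lambda$ is the leading configuration of an element of $W(\Lambda)^*$. This also gives the last assertion of the theorem, in view of that proposition and \eqref{wts}. Let
\[
\mathcal T=\{b'\in\cC:\ \wt b'=\wt b,\ \ \tau_\xi(b')\le\tau_\xi(b)\text{ for all }\xi\in P\}.
\]
This set is finite, because the inequality for $\xi=0$ bounds each $m_p$ from below.

By Lemma \ref{can} and Proposition \ref{fold}, the functionals $f_{\phi(b')}$, $b'\in\mathcal T$, span a space of dimension $|\mathcal T|$. Every nonzero $f$ in this space satisfies $\tau_\xi(f)\le\tau_\xi(b)$ for $\xi\in P$. So $\lc(f)\in\mathcal T$ by Lemma \ref{lead}(ii). Counting dimensions, every element of $\mathcal T$ occurs as a leading configuration. Choose $f$ in this space with $\lc(f)=b$.

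We check that $f$ vanishes on $I_\Lambda$. By (a), $\tau_\xi(b)=0$ when $\xi_i=1$ and the other coordinates are very negative. Hence $f$ vanishes on $Ux_{\alpha_i}(m)$ for $m\ge0$, and so on $U\bn_{\ge0}$. By (a) and Lemma \ref{lead}(iii), $f\in A^k$. By (b), $\tau_{\theta_\alpha}(f)\le c_{\theta_\alpha}$. So \eqref{tight} shows that $f$ vanishes on $Ue_\beta^{K_\beta(\Lambda)+1}$ for $\beta=\beta_{\alpha,1}$. Theorem \ref{pres} now gives $f\in W(\Lambda)^*$.
\end{proof}

\section{Characters of principal subspaces}

Put $q=e^{-\delta}$, $y^\gamma=e^\gamma$ and $q_i=q^{1/v_i}$. For a configuration $S$ satisfying (a), let $r_S(s)$ be the sum of the $\theta_{i_p}$ over the $p\in S$ with $n_p>t_{i_p}s$. Completing the square turns the inequality in (b) into
\begin{equation}\label{b2}
\sum_{p\in S}(m_p-\mu_{i_p}n_p)+\frac12\int_0^k|r_S(s)-\theta_\alpha|^2\,ds\ \ge\ \ip\lambda{\theta_\alpha}.
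\end{equation}
So only finitely many $S$ satisfying (a) violate it. Let $\mathcal F_\Lambda$ be the set of minimal ones.

Let $\mathbf p(S)=(p_{i,n})$ record the number of particles of color $i$ and charge $n\le t_ik$, and write $\gamma(\mathbf p)=\sum np_{i,n}\ba_i$. Let $J(S)$ be the total excess of the $m_p$ over their least values allowed by (a). Then $E(S)=Q(\mathbf p(S))+J(S)$, where
\[
Q(\mathbf p)=\frac12\sum_{i,j,n,n'}\ip{\ba_i}{\ba_j}\min\{t_jn,t_in'\}\,p_{i,n}\,p_{j,n'},
\]
with the extra term $\frac14\sum_{n\text{ odd}}p_{l,n}$ in type $A_{2l}^{(2)}$. For $\mathcal G\subset\mathcal F_\Lambda$, let $S_{\mathcal G}$ be the smallest multiset containing all members of $\mathcal G$. Theorem \ref{main} and inclusion--exclusion give the following.

\begin{thm}\label{chW}
For every affine Lie algebra and every dominant integral $\Lambda$ of level $k\ge1$,
\begin{align*}
e^{-\Lambda}\ch W(\Lambda)&=\sum_{b\in B_\Lambda}q^{E(b)}y^{\gamma(b)}\\
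&=\sum_{\mathcal G\subset\mathcal F_\Lambda}(-1)^{|\mathcal G|}q^{J(S_{\mathcal G})}\sum_{\mathbf p\ge\mathbf p(S_{\mathcal G})}\frac{q^{Q(\mathbf p)}\,y^{\gamma(\mathbf p)}}{\prod_{i,n}(q_i;q_i)_{p_{i,n}-p_{i,n}(S_{\mathcal G})}} .
\end{align*}
\end{thm}

\begin{rem}
If $\lambda=0$, then \eqref{b2} always holds and only the term $\mathcal G=\emptyset$ remains. This gives the formulas of \cite{BS}. (In the $E_6^{(2)}$ formula of the March 2018 version of that paper, the term $r_1^{(s)}r_2^{(s)}$ should have coefficient $\frac12$, as the basis given there shows.)

For a new case, take $D_4^{(3)}$ with $\ba_1$ short, $k=2$ and $\lambda=2\ba_1+\ba_2$. By \eqref{b2}, the set $\mathcal F_\Lambda$ consists of $\{(1,2,\frac23)\}$ and $\{(1,1,\frac13),(1,1,\frac13),(2,1,1)\}$. Hence $e^{-\Lambda}\ch W(\Lambda)$ equals
\[
\sum_{\mathbf p}\frac{q^{Q(\mathbf p)+p_{1,2}/3}\,y^{\gamma(\mathbf p)}\Bigl(1-(1-q^{p_{1,1}/3})(1-q^{(p_{1,1}-1)/3})(1-q^{p_{2,1}})\Bigr)}{(q^{1/3};q^{1/3})_{p_{1,1}}(q^{1/3};q^{1/3})_{p_{1,2}}(q;q)_{p_{2,1}}(q;q)_{p_{2,2}}}.
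\]
\end{rem}

Finally we obtain a formula without subtractions for every standard module, and hence for every string function. It extends the character formulas of \cite{BKP,OT,T,BK2} to all highest weights. Let $B'_\Lambda$ be the set of $b\in B_\Lambda$ with $n_p<t_{i_p}k$ for all $p$.

\begin{thm}\label{chL}
For every affine Lie algebra and every dominant integral $\Lambda$ of level $k\ge1$,
\[
\ch L(\Lambda)=\frac1{\prod_{i=1}^l(q_i;q_i)_\infty}\sum_{\eta\in M}\ \sum_{b\in B'_\Lambda}e^{T_\eta(\Lambda+\wt b)} .
\]
\end{thm}
\begin{proof}
Let $p=(i,t_ik,m)$ be a particle of maximal charge. Condition (b) for $S=\{p\}$ requires $m\ge m_i^\circ$, where $m_i^\circ=\ip\lambda{\theta_i}+\frac k2\ip{\theta_i}{\theta_i}$. This number lies in $v_i^{-1}\Z$, because $T_{\theta_i}\Lambda-\Lambda$ is an integer combination of roots of $\bn_{\alpha_i}$.

For every particle $p'$ satisfying (a) we have $\kappa(p,p')=\ip{\theta_i}{n_{p'}\ba_{i_{p'}}}$. So adjoining $p$ to $S$ replaces $\Lambda+\wt S$ by
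\[
T_{\theta_i}(\Lambda+\wt S)-(m-m_i^\circ)\delta .
\]
If $m\ge m_i^\circ$, this operation sends weights of $L(\Lambda)$ to weights. By Theorem \ref{main}, the elements of $B_\Lambda$ are therefore obtained from those of $B'_\Lambda$ by adjoining arbitrary particles of maximal charge with $m\ge m_i^\circ$. Thus
\[
\ch W(\Lambda)=\sum_{b\in B'_\Lambda}\ \sum_{p_1,\dots,p_l\ge0}\frac{e^{T_{p_1\theta_1+\dots+p_l\theta_l}(\Lambda+\wt b)}}{\prod_i(q_i;q_i)_{p_i}} .
\]

Let $\eta\in M$ be regular dominant, so that its coefficients in the $\theta_i$ are positive. The subspace $W(T_{-N\eta}\Lambda)$ of $L(\Lambda)$ has character $T_{-N\eta}\ch W(\Lambda)$. It contains the Demazure module $U(\tn_{\al_0})\vv_{T_{-N\eta}\Lambda}=U(\bn_{\ge0})\vv_{T_{-N\eta}\Lambda}$, and these modules exhaust $L(\Lambda)$ as $N\to\infty$. Apply $T_{-N\eta}$ to the last formula. Every coefficient increases with $N$, and the limit is the stated series.
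\end{proof}

\begin{thebibliography}{HKOTT}
\bibitem[AKS]{AKS} E. Ardonne, R. Kedem, M. Stone, Fermionic characters and arbitrary highest-weight integrable $\widehat{\mathfrak{sl}}_{r+1}$-modules, Comm. Math. Phys. 264 (2006).
\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley, Affine Mirkovi\'c--Vilonen polytopes, arXiv:1110.3661.
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. 143 (2001).
\bibitem[Bu1]{Bu1} M. Butorac, Combinatorial bases of principal subspaces for affine Lie algebra of type $B_2^{(1)}$, arXiv:1212.5920.
\bibitem[Bu2]{Bu2} M. Butorac, Quasi-particle bases of principal subspaces for the affine Lie algebras of types $B_l^{(1)}$ and $C_l^{(1)}$, Glas. Mat. 51 (2016).
\bibitem[Bu3]{Bu3} M. Butorac, Quasi-particle bases of principal subspaces of the affine Lie algebra of type $G_2^{(1)}$, arXiv:1605.06766.
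\bibitem[Bu4]{Bu4} M. Butorac, A note on principal subspaces of the affine Lie algebras in types $B_l^{(1)}$, $C_l^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$, arXiv:2001.10060.
\bibitem[BK1]{BK1} M. Butorac, S. Ko\v zi\'c, Principal subspaces for the affine Lie algebras in types $D$, $E$ and $F$, arXiv:1902.10794.
\bibitem[BK2]{BK2} M. Butorac, S. Ko\v zi\'c, Combinatorial bases of standard modules of twisted affine Lie algebras in types $A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$: rectangular highest weights, arXiv:2211.05171.
\bibitem[BKP]{BKP} M. Butorac, S. Ko\v zi\'c, M. Primc, Parafermionic bases of standard modules for affine Lie algebras, arXiv:2002.00435.
\bibitem[BS]{BS} M. Butorac, C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, arXiv:1803.06733.
\bibitem[FFJMM]{F+} B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Principal $\widehat{\mathfrak{sl}}_3$ subspaces and quantum Toda Hamiltonian, arXiv:0707.1635.
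\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, Funct. Anal. Appl. 28 (1994).
\bibitem[G]{G} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, arXiv:hep-th/9412054.
\bibitem[HKOTT]{HKOTT} G. Hatayama, A. Kuniba, M. Okado, T. Takagi, Z. Tsuboi, Paths, crystals and fermionic formulae, in: MathPhys Odyssey 2001, Birkh\"auser, 2002.
\bibitem[J]{J} W.-S. Jung, Similarity maps and quantum twists on localized crystals, arXiv:2611.36491.
\bibitem[K]{K} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem[Kam]{Kam} J. Kamnitzer, Mirkovi\'c--Vilonen cycles and polytopes, arXiv:math/0501365.
\bibitem[Kas]{Kas} M. Kashiwara, Similarity of crystal bases, Contemp. Math. 194 (1996).
\bibitem[KS]{KS} M. Kashiwara, Y. Saito, Geometric construction of crystal bases, Duke Math. J. 89 (1997).
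\bibitem[Ki1]{Ki1} Y. Kimura, Quantum unipotent subgroup and dual canonical basis, Kyoto J. Math. 52 (2012).
\bibitem[Ki2]{Ki2} Y. Kimura, Remarks on quantum unipotent subgroup and dual canonical basis, arXiv:1506.07912.
\bibitem[KNS]{KNS} A. Kuniba, T. Nakanishi, J. Suzuki, Characters in conformal field theories from thermodynamic Bethe ansatz, Modern Phys. Lett. A 8 (1993).
\bibitem[KSY]{KSY} A. Kuniba, R. Sakamoto, Y. Yamada, Tau functions in combinatorial Bethe ansatz, arXiv:math/0610505.
\bibitem[Li]{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, Contemp. Math. 193 (1996).
\bibitem[Lu]{Lu} G. Lusztig, Braid group action and canonical bases, Adv. Math. 122 (1996).
\bibitem[Ma]{Ma} O. Mathieu, Construction d'un groupe de Kac--Moody et applications, Compositio Math. 69 (1989).
\bibitem[OSS]{OSS} M. Okado, A. Schilling, M. Shimozono, Virtual crystals and Kleber's algorithm, Comm. Math. Phys. 238 (2003).
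\bibitem[OT]{OT} M. Okado, R. Takenaka, Parafermionic bases of standard modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, arXiv:2109.08892.
\bibitem[S1]{S1} C. Sadowski, Presentations of the principal subspaces of the higher-level standard $\widehat{\mathfrak{sl}(3)}$-modules, arXiv:1312.6412.
\bibitem[S2]{S2} C. Sadowski, Principal subspaces of higher-level standard $\widehat{\mathfrak{sl}(n)}$-modules, arXiv:1406.0095.
\bibitem[Sa]{Sa} Y. Saito, PBW basis of quantized universal enveloping algebras, Publ. RIMS 30 (1994).
\bibitem[SaS]{SaS} B. Salisbury, T. Scrimshaw, Rigged configurations and the $*$-involution, arXiv:1601.06137.
\bibitem[Sc]{Sc} A. Schilling, Crystal structure on rigged configurations, arXiv:math/0508107.
\bibitem[ScS]{ScS} A. Schilling, M. Shimozono, Fermionic formulas for level-restricted generalized Kostka polynomials and coset branching functions, arXiv:math/0001114.
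\bibitem[T]{T} R. Takenaka, Vertex algebraic construction of modules for twisted affine Lie algebras of type $A_{2l}^{(2)}$, arXiv:2205.05271.
\end{thebibliography}

\end{document}
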